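\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}

\begin{document}

\title[Noncoincidence of Dimensions]{Noncoincidence of the Dimensions\\ of a First Countable Space\\ with a Countable Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first countable stratifiable space $X$ with a countable network for which $\dim X=1$ and $\ind X=\Ind X=2$ is constructed in ZFC. Hence the theorem, stated by I.~M.~Leibo, that $\dim$ and $\Ind$ agree on first countable paracompact $\sigma$-spaces is false, and the first countable case of A.~V.~Arkhangel'skii's problem has a negative solution.
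\end{abstract}

\maketitle

Throughout, spaces are Tychonoff, neighborhoods need not be open, and $I=[0,1]$. A \emph{partition} between sets $A$ and $B$ is a closed set whose complement is the union of two disjoint open sets, one containing $A$ and the other containing $B$. Other terms are as in~\cite{Eng}.

The dimensions $\ind$, $\Ind$, and $\dim$ agree on spaces with a countable base. Arkhangel'skii asked whether a countable network is enough, either alone or together with the first axiom of countability (see~\cite{L1} for the history). Spaces with a countable network and different dimensions were given by Delistathis and Watson~\cite{DW} under the continuum hypothesis, by Dow and Hart~\cite{DH} under a form of Martin's axiom, and by Charalambous~\cite{Ch} in ZFC.

For first countable spaces, Leibo claimed a positive answer. His main theorem \cite[Theorem~1]{L1}, whose proof is presented in~\cite{L2}, asserts that the following conditions on a first countable paracompact $\sigma$-space $X$ are equivalent:
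\begin{enumerate}
\item[(a)] $\dim X\le n$;
\item[(b)] $\Ind X\le n$;
\item[(c)] $X$ is covered by $n+1$ sets of type $G_\delta$, each with $\dim\le 0$;
\item[(d)] some first countable paracompact $\sigma$-space $X_0$ with $\dim X_0=0$ admits a closed continuous at most $(n+1)$-to-one map onto $X$.
\end{enumerate}
The later preprint~\cite{L3} asserts that $\dim=\Ind$ for all stratifiable spaces; for a subclass of these spaces, see Oka~\cite{Oka}.

In this paper, we show that both assertions are false. Thus, the proof of the main theorem of~\cite{L1} can be neither simplified nor repaired, and we give a short counterexample in its place. Our results are Theorems~\ref{t1} and~\ref{t2} and Corollary~\ref{c1}.

\begin{theorem}\label{t1}
There exists a first countable stratifiable space $X$ with a countable network such that $\dim X=1$ and $\ind X=\Ind X=2$.
\end{theorem}

A space with a countable network is a hereditarily Lindel\"of, and hence paracompact, $\sigma$-space. So $X$ satisfies the hypotheses of \cite[Theorem~1]{L1}.

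\begin{corollary}\label{c1}
For $n=1$, the space $X$ satisfies condition \textup{(a)} and none of conditions \textup{(b)}, \textup{(c)}, and \textup{(d)}.
\end{corollary}

The general plan comes from \cite{DW,DH,Ch}. A one-dimensional separable metrizable topology is refined continuum many times, each refinement spoils one potential zero-dimensional partition, and $\dim$ is controlled by looking at countably many refinements at a time. Those papers rely on Kuratowski's function with a one-dimensional graph. We use instead the norm of the Erd\H os space, which is lower semicontinuous in a weaker zero-dimensional topology; this view of the Erd\H os space is familiar from \cite{OT,DvM}. We also add a Cantor set factor, so that different refinements act on disjoint closed sets. As in bow-tie spaces and Fedorchuk's resolutions, such disjointness preserves first countability.

We use the following classical facts. In (F1)--(F4), all spaces are separable and metrizable; see \cite[Ch.~1]{Eng}.
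\begin{enumerate}
\item[(F1)] The three dimensions coincide, do not increase on passing to subspaces, and are subadditive on products of nonempty spaces. A countable union of $F_\sigma$-sets of dimension $\le n$ has dimension $\le n$.
\item[(F2)] If $D\subseteq Z$ and $\dim D\le0$, then between any two disjoint closed subsets of $Z$ there is a partition missing $D$.
\item[(F3)] (Hurewicz) If $g\colon Z\to Z'$ is a closed continuous map whose fibers have dimension $\le 0$, then $\dim Z\le\dim Z'$.
\item[(F4)] (Nagami) The limit of an inverse sequence of spaces of dimension $\le n$ has dimension $\le n$.
\item[(F5)] (Vedenisov) $\ind Z=\Ind Z$ for every perfectly normal Lindel\"of space $Z$, in particular, for every space with a countable network \cite[Sec.~2.4]{Eng}.
\end{enumerate}

Let $E$ be the Erd\H os space, that is, the subspace of $\ell^2$ consisting of the sequences $x=(x_i)_{i\ge1}$ with rational terms. We have $\dim E=1$~\cite{Er}. Let $W$ be the same set with the zero-dimensional topology induced from $\mathbb Q^{\mathbb N}$. In $\ell^2$, coordinatewise convergence $x^k\to x$ together with $\|x^k\|\to\|x\|$ implies convergence in norm. Hence the topology of $E$ is generated by that of $W$ and the function $\|x\|^2$.

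Let $C$ be the Cantor set. The separable metrizable spaces
$$
M=C\times W\times I\qquad\text{and}\qquad Y=C\times E\times I
$$
have the same points, the topology of $Y$ is the finer one, and $\dim M\le1$. We fix a compatible metric $\rho$ on $M$ and agree that $\rho(p,\varnothing)=1$. For $t\in C$, we denote the set $\{t\}\times W\times I$ by $M_t$. A \emph{vertical segment} in a product $Z\times I$ is a set $\{z\}\times[a,b]$ with $a<b$.

The example is described by two definitions.

\begin{definition}\label{d1}
Since $M$ has continuum many closed subsets, we can list them as $\{\Phi_t:t\in C\}$ so that each occurs uncountably many times. We put $K_t=\Phi_t\cap M_t$ if this intersection contains no vertical segment, and $K_t=\varnothing$ otherwise.
\end{definition}

\begin{definition}\label{d2}
For $t\in C$ and $p=(s,x,y)\in M$, let
$$
f_t(p)=\sum_{i=1}^\infty x_i^2\,\max\{0,\,1-i\rho(p,K_t)\}.
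$$
For $S\subseteq C$, let $X_S$ be the set $M$ with the weakest topology which contains that of $M$ and makes all $f_t$ with $t\in S$ continuous. We put $X=X_C$.
\end{definition}

\begin{statement}\label{s1}
\textup{(i)} The function $f_t$ equals $\|x\|^2$ on $K_t$ and is continuous in the topology of $M$ at every point outside $K_t$.

\textup{(ii)} For any $p$ and $\varepsilon>0$, there is a $\delta>0$ such that $f_t(q)>f_t(p)-\varepsilon$ for all $t\in C$ whenever $\rho(p,q)<\delta$.

\textup{(iii)} Each $f_t$ is continuous on $Y$.
\end{statement}

\begin{proof}
Let $f_t^k$ be the sum of the first $k$ terms of the series. The coordinates $x_i$ are continuous on $M$ and the functions $\rho(\cdot,K_t)$ are $1$-Lipschitz. So, for fixed $k$, the family $\{f_t^k:t\in C\}$ is equicontinuous at every point of $M$. If $\rho(p,K_t)>1/k$, then $f_t=f_t^k$ near $p$; on $K_t$, all the maxima equal~$1$. This gives~(i).

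The function $r_k(p)=\sum_{i>k}x_i^2$ is continuous on $Y$, and $f_t^k\le f_t\le f_t^k+r_k$. Choose $k$ with $r_k(p)<\varepsilon/2$. For all $q$ close enough to $p$ in $M$ and all $t$,
$$
f_t(q)\ge f_t^k(q)>f_t^k(p)-\varepsilon/2>f_t(p)-\varepsilon,
$$
which is (ii). For $q$ close enough to $p$ in $Y$, we also have $f_t(q)\le f_t^k(q)+r_k(q)<f_t(p)+\varepsilon$, and (iii) follows.
\end{proof}

\begin{statement}\label{s2}
\textup{(i)} The topology of each $X_S$ lies between those of $M$ and $Y$. The space $X_S$ is Tychonoff and has a countable network. If $S$ is countable, then $X_S$ is separable and metrizable.

\textup{(ii)} A point of $M_t$ has the same neighborhoods in $X_S$ as in $X_{S\cap\{t\}}$. In particular, $X$ is first countable.

\textup{(iii)} If $t\in S$, then $X_S$ and $Y$ induce the same topology on $K_t$.

\textup{(iv)} Every open subset of $X$ is open in $X_S$ for some countable $S$.
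\end{statement}

\begin{proof}
The map $p\mapsto(p,(f_t(p))_{t\in S})$ embeds $X_S$ in $M\times\mathbb R^S$. By Statement~\ref{s1}(iii), the identity map $Y\to X_S$ is continuous, so a countable base of $Y$ is a network of $X_S$. This proves (i).

For $s\ne t$, the set $K_s$ misses $M_t$, so $f_s$ is continuous in the topology of $M$ at all points of $M_t$. This proves (ii). It also shows that, for $t\in S$, the topology of $K_t\subseteq X_S$ is generated by that of $M$ and the function $f_t|_{K_t}=\|x\|^2$, which proves (iii).

Finally, $X$ is hereditarily Lindel\"of by (i). So every open set is a countable union of basic open sets, each of which involves finitely many functions $f_t$. This proves (iv).
\end{proof}

To compute the dimensions of $X$, we need two properties of $E\times I$. The second is a form of the known fact that multiplication by $I$ raises dimension (cf.~\cite{Mo}); we prove it directly.

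\begin{statement}\label{s3}
Let $P$ be a closed subset of $E\times I$.

\textup{(i)} If $P$ contains no vertical segment, then $\dim P\le1$.

\textup{(ii)} If $P$ is a partition between $E\times\{0\}$ and $E\times\{1\}$, then $\Ind P\ge1$.
\end{statement}

\begin{proof}
(i) The projection $P\to E$ is closed, because $I$ is compact. Its fibers are subsets of $I$ containing no interval, so (F3) applies.

(ii) The set $P$ is nonempty, because $I$ is connected. Suppose that $\Ind P=0$, and let $A$ and $B$ be any disjoint closed subsets of $E$. Split $P$ into disjoint closed sets $P_A\supseteq P\cap(A\times I)$ and $P_B\supseteq P\cap(B\times I)$. Take a continuous function $u\colon E\times I\to\mathbb R$ equal to $1$ on $(A\times I)\cup P_A$ and to $-1$ on $(B\times I)\cup P_B$. Let $v$ be the distance to $P$ in $E\times I$, taken with the minus sign on the side of $P$ containing $E\times\{0\}$ and with the plus sign on the other side.

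The continuous map $(u,v)\colon E\times I\to\mathbb R^2$ omits the origin, and $v(x,0)<0<v(x,1)$ for all $x$. By the homotopy lifting property of the covering $\mathbb R\to S^1$, this map has a continuous polar angle $\theta\colon E\times I\to\mathbb R$ with $\theta(x,0)\in(-\pi,0)$. Since $\theta(x,1)$ never vanishes, the set $O=\{x:\theta(x,1)>0\}$ is clopen in $E$.

If $x\in A$, then $\cos\theta(x,y)>0$ for all $y$, so $\theta(x,y)$ stays in $(-\pi/2,\pi/2)$. As $\sin\theta(x,1)>0$, we get $x\in O$. If $x\in B$, then $\cos\theta(x,y)<0$ for all $y$, so $\theta(x,y)$ stays in $(-3\pi/2,-\pi/2)$, and $x\notin O$. Thus, $\Ind E=0$, a contradiction.
\end{proof}

\begin{statement}\label{s4}
$\dim X_S\le1$ for every countable $S\subseteq C$, and $\dim X=1$.
\end{statement}

\begin{proof}
First, let $S$ be finite. The closed subsets $K_t$, $t\in S$, of $X_S$ have dimension $\le1$ by Statements~\ref{s2}(iii) and~\ref{s3}(i). The complement of their union is open, hence of type $F_\sigma$, and it carries the topology of $M$ by Statement~\ref{s1}(i). So $\dim X_S\le1$ by (F1).

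If $S=\{t_1,t_2,\dots\}$, then $X_S$ is the limit of the inverse sequence of the spaces $X_{\{t_1,\dots,t_k\}}$ with identity bonding maps, and $\dim X_S\le1$ by (F4).

By Statement~\ref{s2}(iv), a finite open cover of $X$ is an open cover of some $X_S$ with countable $S$. It therefore has a finite refinement which is open in $X_S$, hence in $X$, and covers each point at most twice. Thus, $\dim X\le1$. Equality holds because vertical segments are arcs in both $M$ and $Y$, and hence in $X$.
\end{proof}

\begin{statement}\label{s5}
Every partition $L$ in $X$ between the closed sets $C\times W\times\{0\}$ and $C\times W\times\{1\}$ has $\Ind L\ge1$. Consequently, $\Ind X\ge2$.
\end{statement}

\begin{proof}
Choose a countable $S$ for which $L$ is closed in $X_S$. The closure of $L$ in $M$ occurs uncountably many times in our list, so it equals $\Phi_t$ for some $t\notin S$. By Statement~\ref{s2}(ii), the points of $M_t$ have the same neighborhoods in $X_S$ as in $X_\varnothing=M$. Therefore,
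$$
L\cap M_t=\Phi_t\cap M_t.
$$
Denote this closed subset of $L$ by $P$. If $P$ contains a vertical segment, then $L$ contains an arc, and we are done. Otherwise, $P=K_t$, so $X$ induces on $P$ the same topology as $Y$. Since $Y$ is finer than $X$, the set $P$ is a partition in $\{t\}\times E\times I$ between the bottom and the top. By Statement~\ref{s3}(ii), $\Ind L\ge\Ind P\ge1$.
\end{proof}

Statements~\ref{s2}, \ref{s4}, and~\ref{s5} already disprove Theorem~1 and Corollary~1 of~\cite{L1}. It remains to find the exact value of $\Ind X$ and to check stratifiability. Recall that a space is \emph{stratifiable} if one can assign open sets $G_n(H)\supseteq H$, $n=1,2,\dots$, to each closed set $H$ so that $H=\bigcap_n\overline{G_n(H)}$ and $G_n(H)\subseteq G_n(H')$ whenever $H\subseteq H'$.

\begin{proof}[Proof of Theorem~\ref{t1}]
We show that $\ind X\le2$; then $\ind X=\Ind X=2$ by (F5) and Statement~\ref{s5}. By Statements~\ref{s2}(ii) and~\ref{s4}, a point of $M_t$ has a base in $X$ consisting of sets which are open in $X_{\{t\}}$ and have boundaries of dimension $\le0$ there. Boundaries can only shrink when the topology is refined, and $\ind$ is monotone. So it suffices to show that a set $Z$ of dimension $\le0$ in $X_{\{t\}}$ has $\ind Z\le1$ as a subspace of $X$.

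Let $z\in Z\cap M_s$, and let $Z'$ be the set $Z$ with the topology of $X_{\{s,t\}}$. The point $z$ has the same neighborhoods in $Z'$ as in $Z\subseteq X$. The open set $Z'\setminus K_s$ carries the topology of $X_{\{t\}}$ and so has dimension $\le0$. The closed set $Z'\cap K_s$ has dimension $\le1$, and hence it has a countable base whose relative boundaries have dimension $\le0$. Let $A$ be the union of these boundaries, and let $B=(Z'\cap K_s)\setminus A$. The base has clopen traces on $B$, so $\ind B\le0$. By (F1), the set $Z'\setminus B=(Z'\setminus K_s)\cup A$ has dimension $\le0$. By (F2), $z$ has arbitrarily small open neighborhoods in $Z'$ whose boundaries lie in $B$. Their boundaries in $Z\subseteq X$ lie in $B$ as well, and $B$ has the same topology in $X$ as in $Z'$ by Statement~\ref{s2}(iii). Hence $\ind Z\le1$.

Now we prove that $X$ is stratifiable. By Statement~\ref{s1}(ii), each point $p$ is the center of an open $\rho$-ball $B_n(p)$ of radius $\le1/n$ on which $f_t>f_t(p)-1/n$ for all $t$. Put $G_n(H)=\bigcup_{p\in H}B_n(p)$. This open set contains $H$ and is monotone in $H$. Let $z\in M_t\setminus H$. By Statements~\ref{s2}(ii) and~\ref{s1}(ii), the sets
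$$
O_\varepsilon=\{q:\rho(q,z)<\varepsilon,\ f_t(q)<f_t(z)+\varepsilon\}
$$
form a base of $X$ at $z$. Choose $n$ with $O_{2/n}\cap H=\varnothing$. If $q\in O_{1/n}\cap B_n(p)$, then $\rho(p,z)<2/n$ and $f_t(p)<f_t(q)+1/n<f_t(z)+2/n$, so $p\notin H$. Thus, $O_{1/n}$ misses $G_n(H)$, and $z\notin\overline{G_n(H)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Condition (a) holds and (b) fails by Theorem~\ref{t1}. For normal spaces, $\dim\le0$ is equivalent to $\Ind\le0$, and in a hereditarily normal space, $\Ind(A\cup B)\le\Ind A+\Ind B+1$ \cite[Secs.~1.6 and~2.2]{Eng}. Hence (c) would imply (b).

Suppose that $g\colon X_0\to X$ is as in (d) with $n=1$, and let $A,B\subseteq X$ be disjoint closed sets. Take a clopen set $U\supseteq g^{-1}(A)$ missing $g^{-1}(B)$. Then $L=g(U)\cap g(X_0\setminus U)$ is a partition between $A$ and $B$. Each point of $L$ has exactly one preimage in $U$, so $g$ maps the closed set $U\cap g^{-1}(L)$ homeomorphically onto $L$. Hence $\Ind L\le0$, and (d) would imply (b) too.
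\end{proof}

In~\cite{L1}, the main theorem is deduced from the assertion that all first countable paracompact $\sigma$-spaces have the following property \cite[Theorem~2]{L1}. We check directly that this step fails.

\begin{definition}[see~\cite{L1}]
Let $N$ be closed in a space $Z$. A cover $\omega$ of $Z\setminus N$ by open subsets of $Z\setminus N$ is \emph{semicanonical} if, for each open $O\supseteq N$, there is an open $U$ with $N\subseteq U\subseteq O$ such that all members of $\omega$ meeting $U$ lie in $O$. A paracompact $\sigma$-space $Z$ is \emph{almost semicanonical} if it has a network $\bigcup_{i\ge1}\gamma_i$ such that each $\gamma_i$ is a discrete family of closed sets and the complement of each $N_i=\bigcup\gamma_i$ has a semicanonical cover $\omega_i$.
\end{definition}

\begin{theorem}\label{t2}
The space $X$ is not almost semicanonical.
\end{theorem}

\begin{proof}
Suppose that $\gamma_i$, $N_i$, and $\omega_i$ are as in the definition. Passing to subcovers, we may assume each $\omega_i$ to be countable. Then all their members are open in a single $X_S$ with countable $S$. Choose $t\notin S$ with $\Phi_t=C\times W\times\{0\}$. The subspace $K=K_t=\{t\}\times W\times\{0\}$ of $X$ is a copy of $E$, while the traces on $K$ of the members of $\omega_i$ are open in the topology of $W$. Each trace is thus a countable union of clopen subsets of $K$. It follows that $K\setminus N_i$ has a disjoint cover $\pi_i$ by clopen subsets of $K$ which refines $\omega_i$.

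Let $z\in K$, and let $O$ be an open neighborhood of $z$ in $X$. Choose $i$ and $F\in\gamma_i$ with $z\in F\subseteq O$. Choose disjoint open sets $O'$ and $O''$ with $F\subseteq O'\subseteq O$ and $N_i\setminus F\subseteq O''$. Remove from $K$ all members of $\pi_i$ not contained in $O'\cup O''$. The remaining set $R$ is closed in $K$ and lies in $O'\cup O''$. It is also open in $K$: since $\omega_i$ is semicanonical, $R$ contains a neighborhood of $K\cap N_i$ in $K$, and $R\setminus N_i$ is a union of members of $\pi_i$. Hence $R\cap O'$ is a clopen neighborhood of $z$ in $K$ contained in $O$. This gives $\ind E=0$, a contradiction.
\end{proof}

The argument for stratifiable spaces in~\cite{L3} contains the following error. In Construction~3.4 of that paper, the inequality $\rho(y_i,z)\ge|1/i-1/k|$ is inferred from $\rho(y_i,y)\ge1/i$ and $\rho(y,z)\le1/k$. This inference is valid only for $i\le k$, but it is used for $i>k$.

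Our example does not conflict with the equality $\dim=\Ind$ for almost semicanonical spaces (see \cite{L0} and \cite[Statements~1 and~2]{L1}), and it does not settle Arkhangel'skii's question for topological groups. The dimensions of $X$ differ by one, which leaves the following question.

\begin{problem}
Given $n\ge3$, is there a first countable space $Z$ with a countable network such that $\dim Z=1$ and $\ind Z=n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Eng} R.~Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam; PWN, Warsaw, 1978.

\bibitem{L1} I.~M.~Leibo, \emph{Coincidence of the dimensions of first countable spaces with a countable network}, arXiv:2410.03469 (2024).

\bibitem{DW} G.~Delistathis and S.~Watson, \emph{A regular space with a countable network and different dimensions}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4095--4111.

\bibitem{DH} A.~Dow and K.~P.~Hart, \emph{Cosmic dimensions}, Topology Appl. \textbf{154} (2007), 2449--2456.

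\bibitem{Ch} M.~G.~Charalambous, \emph{Resolving a question of Arkhangel'ski\u\i's}, Fund. Math. \textbf{192} (2006), 67--76.

\bibitem{L2} I.~M.~Leibo, \emph{On a problem of Arkhangel'skii}, arXiv:2410.19398 (2024).

\bibitem{L3} I.~M.~Leibo, \emph{Coincidence of dimensions for stratifiable spaces}, arXiv:2608.21257 (2026).

\bibitem{Oka} S.~Oka, \emph{Dimension of stratifiable spaces}, Trans. Amer. Math. Soc. \textbf{275} (1983), 231--243.

\bibitem{OT} L.~G.~Oversteegen and E.~D.~Tymchatyn, \emph{On the dimension of certain totally disconnected spaces}, Proc. Amer. Math. Soc. \textbf{122} (1994), 885--891.

\bibitem{DvM} J.~J.~Dijkstra and J.~van Mill, \emph{Erd\H os space and homeomorphism groups of manifolds}, Mem. Amer. Math. Soc. \textbf{208} (2010), no.~979.

\bibitem{Er} P.~Erd\H os, \emph{The dimension of the rational points in Hilbert space}, Ann. of Math. (2) \textbf{41} (1940), 734--736.

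\bibitem{Mo} K.~Morita, \emph{On the dimension of product spaces}, Amer. J. Math. \textbf{75} (1953), 205--223.

\bibitem{L0} I.~M.~Leibo, \emph{Equality of dimensions for some paracompact $\sigma$-spaces}, Math. Notes \textbf{113} (2023), 488--501.

\end{thebibliography}

\end{document}
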